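# Metric Facility Location at the Approximation Threshold in NC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha_*\approx1.463$ be the root of $\alpha=1+2e^{-\alpha}$. For every fixed $\varepsilon>0$ we give a deterministic parallel $(\alpha_*+\varepsilon)$-approximation for metric uncapacitated facility location. On inputs of size $N$ it uses $O(N\log N)$ work and polylogarithmic depth. The constant $\alpha_*$ is optimal unless P = NP. The best previous parallel ratio known to us is $1.861+\varepsilon$, by a randomized algorithm. The main ingredient is a new theorem: one round of independent LP sampling, followed by the classical greedy algorithm, attains $\alpha_*$.

## 1. Introduction

An instance has $m$ facilities with opening costs $f_i\ge0$ and $n$ clients, all in a metric space. The goal is to find a set $S$ of facilities minimizing $\mathrm{cost}(S)=f(S)+\sum_j d(j,S)$. The input consists of the opening costs and the $N=mn$ facility–client distances $d_{ij}$. The standard relaxation is

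$$\mathrm{LP}=\min\Big\{\sum_i f_iy_i+\sum_{i,j}d_{ij}x_{ij}\;:\;\sum_i x_{ij}=1,\ \ 0\le x_{ij}\le y_i\le1\Big\}.$$

We use the EREW PRAM with unit-cost arithmetic, and write $z_+=\max(z,0)$.

### Previous results

*Parallel algorithms.* Blelloch and Tangwongsan [1] gave an RNC $(3+\varepsilon)$-approximation with $O(N\log N)$ work and $O(\log^2N)$ depth. Blelloch, Peng and Tangwongsan [2] improved the ratio to $1.861+\varepsilon$, again in RNC with nearly linear work. Young [3] approximated the fractional problem in polylogarithmic depth and $O(N\log^2N)$ work.

*Sequential algorithms.* No ratio below $\alpha_*$ is possible unless P = NP (Guha and Khuller [4], strengthened by Sviridenko; see [5]). Li's ratio $1.488$ [6] stood until 2026. OpenAI's $k$-median rounding [7], which builds on Byrka et al. [8], then gave $\alpha_*+\varepsilon$, as observed in [9].

Hajiaghayi, Mahdian and Mirrokni [10] obtained ratio $\alpha_*-\Omega(m^{-1/2})$ deterministically in $O((m+n)^4)$ time. They also obtained expected ratio $\alpha_*+\varepsilon$ in $O(m^2+mn/\varepsilon^2)$ expected time. Their roundings open one facility at a time and query distances between facilities.

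### Our result

**Theorem 1.** Fix $\varepsilon>0$.

1. A deterministic algorithm finds $S$ with $\mathrm{cost}(S)\le(\alpha_*+\varepsilon)\mathrm{LP}$ in $O(N\log N)$ work and $O(\log^4N)$ depth.
2. A randomized algorithm finds $S$ with $\mathbb E\,\mathrm{cost}(S)\le(\alpha_*+\varepsilon)\mathrm{LP}$ in expected $O(N\log N)$ work and expected $O(\log^2N)$ depth.

The constant in the deterministic work bound is $2^{\mathrm{poly}(1/\varepsilon)}$. The other three constants are polynomial in $1/\varepsilon$.

Part 2 replaces the factor $3$ of [1] by the optimal factor, with the same work and depth. Part 1 is new even sequentially: for ratio $\alpha_*+\varepsilon$ it lowers the deterministic running time from $O((m+n)^4)$ to $O(mn\log(mn))$. Neither algorithm reads distances between facilities.

The proof is self-contained and does not use the comparison inequality of [7, 10]. Sections 2 and 3 prove the sampling theorem. Sections 4–6 turn it into a parallel algorithm.

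*Borrowed ideas.* The greedy rule is due to Jain et al. [11], and geometric time steps are used in [1]. The tapered function $G$ in our analysis was suggested by the tapered coefficients of [7, 10]. Our LP solver uses multiplicative updates as in [3, 12], and it uses Mettu–Plaxton radii [13] as penalties, as in [10]. Lemma 8 adapts Luby's derandomization method [14].

## 2. The sampling theorem

A *star* $(i,J)$ consists of a facility $i$, called its *centre*, and a nonempty set $J$ of clients.

A *$(K,L)$-cover* is a multiset of stars, partitioned into $L$ *layers*, with two properties:

- every client lies in exactly $K$ stars;
- stars in the same layer have disjoint client sets.

Its *value* is $F+V$, where

$$F=\frac1K\sum_{(i,J)}f_i,\qquad V=\frac1K\sum_{(i,J)}\sum_{j\in J}d_{ij}.$$

A *chain* for the cover is a nondecreasing, eventually nonempty family $(S_T)_{T\in\mathbb R}$ of facility sets such that, for every star $(i,J)$ and every $T$,

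$$\sum_{j\in J}\mathrm{bid}_{ij}(T)\le f_i,\qquad\text{where }\ \mathrm{bid}_{ij}(T)=\big(\min\{T,d(j,S_T)\}-d_{ij}\big)_+ . \tag{1}$$

Here $d(j,\emptyset)=\infty$. The *connection time* of client $j$ is $\alpha_j=\sup\{T:T<d(j,S_T)\}$.

**Theorem 2.** Mark each layer of a $(K,L)$-cover independently with probability $1-e^{-1/K}$. Let $(S_T)$ be any chain, possibly depending on the marks, such that every $S_T$ contains all centres of the marked layers. Then

$$\mathbb E\sum_j\alpha_j\le(\alpha_*-1)F+\alpha_*V.$$

*Remark.* A rational LP solution $(x,y)$ with common denominator $K$ gives a cover with one star per layer: for $k=1,\dots,Ky_i$, take the star $(i,\{j:Kx_{ij}\ge k\})$ if it is nonempty. The greedy algorithm of [11], started with some facilities already open, produces a chain and pays a further $\sum_j\alpha_j$. So the following algorithm has expected cost at most $\alpha_*$ times that of $(x,y)$: *open each $i$ independently with probability $y_i$, then run greedy.*

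## 3. Proof of Theorem 2

We use dual fitting. A star may be charged a random fraction $g$ of its opening cost, provided $\mathbb E g\le\alpha_*-1$. We charge more when the sample lands far from its centre. This is more likely when a given client of the star is missed by the sample, which is exactly when that client needs the charge.

### 3.1 A deterministic inequality for one star

Let $\varphi(g)=2-g-2e^{-g}$. On $[0,1]$ we have $0\le\varphi\le1-\ln2<0.31$.

**Lemma 3.** Consider a chain and a star $(i,J)$, and suppose $d(i,S_T)\le D$ for all $T$. For $g\in[0,1]$ and $a\ge0$ define

$$\psi(d)=(1-g)D+gd-a\varphi(g)+(a-d)_+,$$

with $0\cdot\infty=0$. Then

$$\sum_{j\in J}\big(\alpha_j-d_{ij}-\psi(d_{ij})\big)_+\le g f_i .$$

*Proof.* By continuity we may assume $a>0$. Put $D(T)=d(i,S_T)$, $T^*=\sup\{T:T<a+D(T)\}$, and $E=T^*-a$. Since $D(T)$ is nonincreasing, $D(T)\ge E$ for $T<T^*$ and $D(T)\le E$ for $T>T^*$. In particular $E\le D$.

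Fix $j\in J$ and write $d=d_{ij}$. From $|d(j,S_T)-D(T)|\le d$ we obtain:

- $\alpha_j\le\max(T^*,d+E)$, that is, $\alpha_j-d\le E+(a-d)_+$;
- $\mathrm{bid}_{ij}(T)\ge T-d$ for $T<\alpha_j$;
- $\mathrm{bid}_{ij}(T)\ge E-2d$ for $\alpha_j<T<T^*$.

For $u\in[0,g]$ let $T(u)=E-a+2ae^{-u}$. This function decreases from $T(0)=T^*$. Let $u_0$ be the length of the initial interval on which $T(u)>\alpha_j$. Then

$$\begin{aligned}
I_j:=\int_0^g\mathrm{bid}_{ij}(T(u))\,du&\ge u_0(E-2d)+\int_{u_0}^g(T(u)-d)\,du\\
&=g(E-d)+a\varphi(g)+u_0(a-d)-2a(1-e^{-u_0}).
\end{aligned}$$

If $u_0=0$, the first bullet gives $\alpha_j-d-I_j\le\psi(d)$.

If $u_0>0$, then $\alpha_j\le T(u_0)=E+a-2a(1-e^{-u_0})$. Therefore

$$\alpha_j-d-I_j\le(1-g)E+gd-a\varphi(g)+(1-u_0)(a-d)\le\psi(d).$$

Finally, $I_j\ge0$, and $\sum_{j\in J}I_j\le gf_i$ by (1). ∎

### 3.2 Constants

Set $p=1/e$, $c=1.1$, and

$$v=\alpha_*-1\approx0.4631,\qquad \kappa=2e^{-v}=ev\approx1.2587,\qquad b=\kappa-1,$$

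$$\beta=\tfrac1{e-1}\approx0.5820,\qquad \tau=\kappa-c(1-v)\approx0.6681,\qquad M=\kappa+b\beta\approx1.4093.$$

For $0\le x\le1-v$ let $w(x)=(v-\beta x)/(v+x)$, which is positive. We need two inequalities on this interval:

$$b-\tau x\le b\,w(x)(1+cx), \tag{2}$$

$$b+2-v-(1+\tau)x-\tfrac32x^2\le M\,w(x)(2+cx). \tag{3}$$

To prove them, subtract the left side from the right and multiply by $v+x$.

For (2) the result is $[\tau v-b(1+\beta-cv)]x+(\tau-b\beta c)x^2$. The two coefficients exceed $0.03$ and $0.5$.

For (3) the result is a cubic whose coefficients, from the constant term up, are approximately $0.4737$, $-1.9458$, $1.4605$ and exactly $1.5$. It is therefore at least $0.47-1.95x+1.45x^2+1.5x^3$. This convex function has value $0.018$ and slope $-0.07$ at $x=0.4$, so it is positive on $[0,0.54]$.

### 3.3 Choosing $g$ and $a$

Fix a star with centre $i$. Let $D$ be the distance from $i$ to the nearest centre in a marked layer. At least $K$ layers are nonempty, so $\Pr[D=\infty]\le p<v$. Define

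$$G(s)=\min\{1,\ (v+(s-2)/c)_+\},\qquad G(\infty)=1.$$

- If $\Pr[D>0]\le v$, set $g=\mathbf 1[D>0]$ and $a=0$.
- Otherwise choose a constant $R>0$ with $\mathbb E\,G(D/R)=v$, and set
$$g=G(D/R),\qquad a=R\big(1-\tfrac32(g-v)_+^2\big).$$

Such an $R$ exists because the expectation is continuous in $R$, tends to $\Pr[D>0]$ as $R\to0$, and tends to $\Pr[D=\infty]$ as $R\to\infty$.

In both cases $a\ge0$ and $\mathbb E g\le v$. Let $\psi$ be the resulting random function from Lemma 3. These choices are made only in the analysis.

For a client $j$, let $\mathcal N_j$ be the event that none of its $K$ stars lies in a marked layer. These stars lie in distinct layers, so $\Pr[\mathcal N_j]=p$. Outside $\mathcal N_j$, let $h_j$ be the distance from $j$ to the nearest centre among its own marked stars. *Expectations of functions of $h_j$ are always conditional on the complement of $\mathcal N_j$.*

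**Lemma 4.** Let $j$ be a client of the star, and write $d=d_{ij}$ and $h=h_j$. Then

$$\mathbb E[\psi(d)\mid\mathcal N_j]\le d+\mathbb E\,\theta(h),\qquad\text{where }\ \theta(s)=bs+(M-b)(s-d)_+ .$$

*Proof.* If $\Pr[D>0]\le v$, then $\psi(d)\le d$ always. Otherwise rescale distances so that $R=1$, and put $t=1-d\le1$.

**Step 1: a concave upper bound.** Write $\xi=g-v$. If $g<1$ then $D\le2+c\xi$. Also $(a-d)_+\le at_+$, since $0\le a\le1$. Substituting these bounds and $2e^{-g}=\kappa e^{-\xi}$ gives

$$\psi(d)-d\le\Theta(\xi)+\Big[\kappa(e^{-\xi}-1+\xi)+\tfrac32\xi_+^2\varphi(g)-c\xi^2\Big],$$

where

$$\Theta(\xi)=b-\tau\xi+(1-v-\xi)t+\big(1-\tfrac32\xi_+^2\big)t_+ .$$

The bracket is nonpositive. For $\xi\ge0$ it is at most $(0.63+0.465-1.1)\xi^2$. For $-v\le\xi<0$ it is at most $(\kappa e^v/2-c)\xi^2=-0.1\,\xi^2$.

Let $\bar g=\mathbb E[g\mid\mathcal N_j]$ and $x=\bar g-v$. The function $\Theta$ is concave, so by Jensen's inequality it suffices to prove $\Theta(x)\le\mathbb E\,\theta(h)$. Abbreviate $\Theta=\Theta(x)$. We may assume $\Theta>0$.

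**Step 2: the budget constraint.** Let $X$ be the distance from $i$ to the nearest centre in a marked layer that has no star containing $j$. Then $X$ is independent of the marks on the $K$ layers of $j$.

On $\mathcal N_j$ we have $D=X$, so $\mathbb E\,G(X)=\bar g$. Outside $\mathcal N_j$ we have $D\le\min(X,d+h)$. By independence and concavity of the minimum,

$$v\le p\bar g+(1-p)\,\mathbb E\min\{\bar g,G(d+h)\}.$$

Define $H=1+t+cx$ and

$$\Lambda(s)=(\bar g-G(d+s))_+=\min\{\bar g,\ (H-s)_+/c\}.$$

Since $1/(1-p)=1+\beta$, the constraint reads

$$\mathbb E\,\Lambda(h)\le(1+\beta)x. \tag{4}$$

In particular $0\le x\le1-v$.

**Step 3: the case $t\le0$.** Here $\Theta=b-\tau x+(1-v-x)t$. As $\Theta>0$, we have $x<b/\tau<1-v$ and

$$t>t_0:=-\frac{b-\tau x}{1-v-x}\ge-\frac b{1-v}>-0.49 .$$

Hence $H>0.51+cx>c\bar g$. It follows that $\Lambda(s)\ge\bar g(1-s/H)$ for all $s\ge0$, and (4) gives $\mathbb E h\ge w(x)H$.

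It remains to check that $\Theta\le b\,w(x)(1+t+cx)$. For fixed $x$, both sides are affine in $t$. At $t=t_0$ the left side is zero and the right side is positive. At $t=0$ the inequality is (2).

**Step 4: the case $t>0$.** Now $H>c\bar g$ and $H-d=2t+cx>0$. Put

$$\mu=\max\{c,\ \Theta/(v-\beta x)\}.$$

By (4) it suffices to prove

$$\theta(s)+\mu\Lambda(s)\ge\Theta+\mu(1+\beta)x\qquad\text{for all }s\ge0. \tag{5}$$

The left side is concave on $[0,d]$, concave on $[d,H]$, and increasing afterwards. So we need only check $s=0,d,H$. Since $b+2-v<2$ and $\tau>c\beta$, we have

$$\Theta-bd\le2t-c\beta x. \tag{6}$$

*At $s=0$.* Inequality (5) says $\mu(v-\beta x)\ge\Theta$, which holds by the choice of $\mu$.

*At $s=d$.* If $\Lambda(d)=\bar g$, then (5) follows from the case $s=0$. Otherwise it says

$$\Theta-bd\le(\mu/c)(2t-c\beta x).$$

This follows from (6) if $2t\ge c\beta x$ or $\mu=c$. One of these alternatives always holds. Indeed, if $2t<c\beta x$ then $t<x/3$, and so

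$$\Theta\le b-\tau x+(2-v-x)x/3\le b+(2-v)^2/12-\tau x<0.46-\tau x<c(v-\beta x).$$

*At $s=H$.* We need $bd+M(2t+cx)\ge\Theta+\mu(1+\beta)x$. If $\mu=c$, this follows from (6) and $M\ge1$. If $\mu=\Theta/(v-\beta x)$, it is equivalent to

$$\Theta\le w(x)\big[b(1-t)+M(2t+cx)\big].$$

For fixed $x$, both sides are affine in $t\in[0,1]$. The case $t=0$ follows from (2), because $M\ge b$. The case $t=1$ is (3). ∎

### 3.4 Summing over the stars

Fix a client $j$. Let $d_1,\dots,d_K$ be its distances to the centres of its stars, and let $\psi_1,\dots,\psi_K$ be the functions of those stars. Put $V_j=\frac1K\sum_kd_k$ and $\bar h=\mathbb Eh_j$. We claim that

$$\frac1K\sum_k\mathbb E(h_j-d_k)_+\le(e-1)(V_j-\bar h). \tag{7}$$

Let $u=u(r)$ be the fraction of the $d_k$ that exceed $r$. The conditional probability that $h_j>r$ is $\beta(e^u-1)$. So the two sides of (7) are

$$\int_0^\infty(1-u)\beta(e^u-1)\,dr\qquad\text{and}\qquad(e-1)\int_0^\infty\big(u-\beta(e^u-1)\big)\,dr.$$

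It therefore suffices to show that $Z(u)=(e-1)^2u-(e^u-1)(e-u)$ is nonnegative on $[0,1]$. We have $Z(0)=Z(1)=Z'(1)=0$ and $Z''(u)=e^u(u-e+2)$. Convexity gives $Z\ge0$ on $[e-2,1]$, and concavity then gives $Z\ge0$ on $[0,e-2]$. This proves (7).

Since $(M-b)(e-1)=e-1+b$, Lemma 4 and (7) yield

$$\frac1K\sum_k\mathbb E[\psi_k(d_k)\mid\mathcal N_j]\le\kappa V_j+(e-1)(V_j-\bar h).$$

Define $Y_j=\frac1K\sum_k(d_k+\psi_k(d_k))$ on $\mathcal N_j$, and $Y_j=h_j$ otherwise. Using $p(e-1)=1-p$ and $p\kappa=v$, we get

$$\mathbb EY_j\le(1-p)\bar h+p\big[(1+\kappa)V_j+(e-1)(V_j-\bar h)\big]=\alpha_*V_j .$$

Outside $\mathcal N_j$ we have $\alpha_j\le h_j$. So in every outcome,

$$\alpha_j\le Y_j+\frac1K\sum_k\big(\alpha_j-d_k-\psi_k(d_k)\big)_+ .$$

Sum over $j$, apply Lemma 3 to every star, and take expectations using $\mathbb Eg\le v$. This gives $\mathbb E\sum_j\alpha_j\le\alpha_*V+vF$ and proves Theorem 2. ∎

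## 4. Rounding a cover in parallel

From now on $1/\varepsilon\ge4$ is an integer. In work and depth bounds, $O_\varepsilon$ hides factors polynomial in $1/\varepsilon$. Constants in cost bounds are absolute.

We may assume that all $f_i>0$. To see this, let $\Gamma=\max_j\min_i(f_i+d_{ij})\le\mathrm{LP}$. If $\Gamma=0$, opening all free facilities costs zero. Otherwise add $\varepsilon\Gamma/m$ to every $f_i$, which raises LP by a factor of at most $1+\varepsilon$.

Given a $(K,L)$-cover, set $T_0=0$ and $T_k=(1+\varepsilon)^{k-1}\varepsilon(F+V)/n$ for $k\ge1$. Let $q$ be the first index with $T_q>K(F+V)$. Then $q=O_\varepsilon(\log(2nK))$.

**Algorithm Round.**

1. Pick each layer independently with probability $1/K$. Let $S$ be the set of centres in the picked layers.
2. For $k=1,\dots,q$, go through the layers in order. For all stars $(i,J)$ of the current layer in parallel, add $i$ to $S$ if
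$$\sum_{j\in J}\big(\min\{T_k,d(j,S)\}-d_{ij}\big)_+>f_i .$$

Step 2 has $qL$ rounds, each with $O(N)$ work and $O(\log N)$ depth.

**Lemma 5.** The expected cost of the output is at most $(\alpha_*+3\varepsilon)(F+V)$.

*Proof.* Let $S^0$ be the set after step 1, and $S^k$ the set after pass $k$. Bids only decrease as $S$ grows, and bids to an open facility vanish. So $S^k$ satisfies (1) for all $T\le T_k$.

Each client $j$ lies in a star with $f_i+d_{ij}\le K(F+V)<T_q$. Hence (1) forces $d(j,S^q)<T_q$. We therefore get a chain by setting $S_T=S^0$ for $T\le0$, $S_T=S^k$ for $T\in(T_{k-1},T_k]$, and $S_T=S^q$ for $T>T_q$.

Let $\Phi_k(S)=\sum_j\min\{T_k,d(j,S)\}$. Stars in one layer have disjoint client sets, so pass $k$ never increases $f(S)+\Phi_k(S)$. Telescoping gives

$$\mathrm{cost}(S^q)\le f(S^0)+\sum_{k=1}^q\big[\Phi_k(S^{k-1})-\Phi_{k-1}(S^{k-1})\big].$$

Client $j$ contributes at most $T_k-T_{k-1}$ to term $k$. It contributes only if $T_{k-1}<d(j,S^{k-1})$, which implies $T_{k-1}\le\alpha_j$. Its total contribution is thus at most $T_1+(1+\varepsilon)\alpha_j$.

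We have $\mathbb Ef(S^0)\le F$. Since $1/K\ge1-e^{-1/K}$, the picked layers can be coupled to contain the marked layers of Theorem 2. The expected cost is therefore at most

$$F+\varepsilon(F+V)+(1+\varepsilon)(vF+\alpha_*V)\le(\alpha_*+3\varepsilon)(F+V).\qquad∎$$

## 5. A near-optimal cover with constantly many layers

**Proposition 6.** A $(K,L)$-cover with $K,L=O(\varepsilon^{-6})$ and value at most $(1+O(\varepsilon))\mathrm{LP}$ can be computed deterministically in $O_\varepsilon(N\log N)$ work and $O_\varepsilon(\log^4N)$ depth. A randomized version achieves the same value and work, and depth $O_\varepsilon(\log^2N)$, all in expectation.

This section proves the proposition. Symbols local to Section 3 are reused.

Define $r_i>0$ by $\sum_j(r_i-d_{ij})_+=f_i$, and put $\rho_j=\min_i\max(r_i,d_{ij})$. Sorting and prefix sums compute these in $O(N\log N)$ work and $O(\log N)$ depth. Since $(\rho_j-d_{ij})_+\le(r_i-d_{ij})_+$, an optimal LP solution $(x^*,y^*)$ gives

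$$\sum_j\rho_j\le\sum_{i,j}x^*_{ij}\big(d_{ij}+(r_i-d_{ij})_+\big)\le\mathrm{LP}.$$

Let $B(j,r)=\{i:d_{ij}\le r\}$. Let $\mathcal B$ be the indexed family of balls $B(j,k\varepsilon\rho_j)$, over all clients $j$ and all $1\le k\le12/\varepsilon$. Give each such ball the weight $w_B=\varepsilon\rho_j$. The total weight is $W\le12\,\mathrm{LP}$. Call $B_j=B(j,4\rho_j)$ the *core* of $j$.

For $y\ge0$ define

$$\mathrm{val}(y)=f\cdot y+\sum_{B\in\mathcal B}w_B(1-y(B))_+ .$$

The LP connection cost of $j$ is at least $\int_0^\infty(1-y^*(B(j,r)))_+\,dr$. Hence $\mathrm{val}(y^*)\le\mathrm{LP}$.

### 5.1 The fractional solution

**Lemma 7.** In $O_\varepsilon(N\log N)$ work and $O_\varepsilon(\log^2N)$ depth, one can deterministically find $y\in[0,1]^m$ with $\mathrm{val}(y)\le(1+O(\varepsilon))\mathrm{LP}$ and $y(B_j)\ge1$ for all $j$.

*Proof.* Define $\sigma$ by $\sigma(0)=0$ and $\sigma'(u)=\min(1,u_+/\varepsilon)$. Given a parameter $\lambda$, the *price* of a ball is $P_B=w_B\,\sigma'(\lambda-y(B))$. Facility $i$ is *overloaded* if $\sum_{B\ni i}P_B>f_i$.

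Let $\delta=\varepsilon^2$. Start with $\lambda=0$ and $y_i=\min\{1,\varepsilon W/(mf_i)\}$. In each phase, first increase $\lambda$ by $\delta$. Then repeatedly multiply $y_i$ by $1+\delta$ for all overloaded $i$, until none remains. Stop after the phase with $\lambda=1+\varepsilon$.

*Time.* An overloaded facility has $f_i<W$, so $y_i\ge\varepsilon/m$. It also lies in a ball of positive price, so $y_i<2$. Within a phase the set of overloaded facilities only shrinks. Thus there are $O_\varepsilon(\log N)$ iterations in total, each with $O_\varepsilon(N)$ work and $O_\varepsilon(\log N)$ depth.

*Value.* Consider $\Psi=f\cdot y+\sum_Bw_B\sigma(\lambda-y(B))$. Initially $\Psi\le\varepsilon W$, and at the end $\Psi\ge\mathrm{val}(y)$.

Between phases no facility is overloaded, so

$$\sum_BP_B\le\sum_BP_B\,y^*(B)+\sum_Bw_B(1-y^*(B))_+\le\mathrm{val}(y^*)\le\mathrm{LP}.$$

Since $\sigma'$ is $(1/\varepsilon)$-Lipschitz, each increase of $\lambda$ adds at most $\delta\,\mathrm{LP}+\delta^2W/\varepsilon$ to $\Psi$. These increases total at most $(1+\varepsilon)(\mathrm{LP}+\varepsilon W)$.

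Now suppose an update of $y$ raises each $y(B)$ by $\Delta_B$. Only overloaded facilities grow, so $f\cdot y$ rises by at most $\sum_BP_B\Delta_B$. Hence $\Psi$ rises by at most $\sum_{B:P_B>0}w_B\Delta_B^2/(2\varepsilon)$. When $P_B>0$ we have $y(B)<2$, so $\Delta_B\le2\delta$, and these increments sum to at most $3$ over the whole run. The updates therefore add at most $3\varepsilon W$ in total.

*Cores.* At the end, $P_B=w_B$ whenever $y(B)\le1$. Suppose some core has $y(B_j)<1$, and choose such a $j$ with least $\rho_j$. Let $i$ attain the minimum defining $\rho_j$.

Consider any client $k$ with $d_{ik}<r_i$; at least one exists. Then $\rho_k\le r_i\le\rho_j$ and $B(k,2\rho_j)\subseteq B_j$. By the choice of $j$, this forces $4\rho_k>2\rho_j$.

The balls of $k$ with radius in $[d_{ik},2\rho_j]$ contain $i$ and have full price. Their total price is at least $2\rho_j-d_{ik}-\varepsilon\rho_k>r_i-d_{ik}$. Summing over $k$ shows that $i$ is overloaded, a contradiction.

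Finally, truncating each $y_i$ at $1$ preserves both conclusions. ∎

### 5.2 One deterministic sample

A set $A$ *hits* $B$ if $A\cap B\ne\emptyset$. Write $z_B=\min(1,y(B))$ and $\mu_B=\varepsilon(z_B-2\varepsilon)$.

**Lemma 8.** Given any $y\in[0,1]^m$ and $s\le12n/\varepsilon$ facility sets $B$ with weights $u_B\ge0$, one can deterministically find $A$ with

$$f(A)-\sum_{B\text{ hit by }A}u_B\le\varepsilon f\cdot y-\sum_Bu_B\mu_B. \tag{8}$$

This takes $O_\varepsilon(sm\log N)$ work and $O_\varepsilon(\log^3N)$ depth. Including each $i$ independently with probability $\varepsilon y_i$ achieves (8) in expectation.

*Proof.* Put $\theta_B=1/\max(1,y(B))$ and consider the multilinear polynomial

$$Q(q)=f\cdot q-\sum_Bu_B\Big(\theta_B\sum_{i\in B}q_i-\theta_B^2\sum_{\{i,i'\}\subseteq B}q_iq_{i'}\Big),$$

where the last sum is over unordered pairs of distinct facilities.

For integers $k\ge0$ and $\theta\in(0,1]$ we have $\theta k-\theta^2\binom k2\le\mathbf 1[k\ge1]$. So $Q(\mathbf 1_A)$ is at least the left side of (8).

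If $q\ge0$ and $\varepsilon y_i-\varepsilon^2/m\le q_i\le\varepsilon y_i$ for all $i$, the term in parentheses is at least $\varepsilon z_B-\varepsilon^2-\varepsilon^2/2\ge\mu_B$. Then $Q(q)$ is at most the right side of (8). Taking $q=\varepsilon y$ proves the randomized claim.

For the deterministic claim, round $\varepsilon y$ down to multiples of $2^{-k}$, where $k=\lceil\log_2(m/\varepsilon^2)\rceil$. We remove one bit at a time without increasing $Q$. To do so, replace $q_i$ by $q_i+\chi_i2^{-k}$ and decrease $k$ by one. Here $\chi_i=\pm1$ if $2^kq_i$ is odd, and $\chi_i=0$ otherwise. The change in $Q$ is a linear form in $\chi$ plus

$$4^{-k}\sum_Bu_B\theta_B^2\sum_{\{i,i'\}\subseteq B}\chi_i\chi_{i'}. \tag{9}$$

To choose the signs, process a balanced binary tree on the facilities from the leaves up. At a node whose children have leaf sets $I$ and $I'$, flip all signs in $I'$ if

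$$\sum_Bu_B\theta_B^2\,\chi(B\cap I)\,\chi(B\cap I')>0.$$

A flip preserves all products inside $I'$. So at the root, (9) is nonpositive. One more global flip, if needed, makes the linear form nonpositive too.

Each node stores its $s$ sums $\chi(B\cap I)$. Flips are recorded at the nodes and pushed down at the end. Thus one bit takes $O(sm)$ work and $O_\varepsilon(\log^2N)$ depth. ∎

### 5.3 Building the layers

Take $y$ from Lemma 7. For a set $U$ of clients, let

$$F(U)=\sum_{i\in\bigcup_{j\in U}B_j}f_iy_i.$$

The *$U$-owner* of a facility in this union is the client $k\in U$ of least $\rho_k$ whose core contains it, with ties broken by index. The triangle inequality gives:

$$\text{if }j\in U,\ i\in B_j,\text{ and }k\text{ is the }U\text{-owner of }i,\text{ then }B_k\subseteq B(j,12\rho_j). \tag{10}$$

**Main layers.** First take owners with respect to the set of all clients. Obtain weights $w'$ from $w$ by adding $f_iy_i$ to the weight of the core of the owner of $i$, for each $i$ that has an owner. The new total weight is $W'=O(\mathrm{LP})$.

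We construct sets $A_1,\dots,A_{L_0}$, where $L_0=\varepsilon^{-6}$. After $\ell$ sets have been chosen, let $n_B$ be the number of them that hit $B$. Define the *lag* $\lambda_B=(\ell\mu_B-n_B)_+$. Choose the next set by Lemma 8 with $u_B=2\varepsilon^2w'_B\lambda_B$.

In this step $\lambda_B^2$ grows by at most $2\lambda_B(\mu_B-\mathbf 1[B\text{ is hit}])+2$. By (8), the potential $\sum_\ell f(A_\ell)+\varepsilon^2\sum_Bw'_B\lambda_B^2$ grows by at most $\varepsilon f\cdot y+2\varepsilon^2W'$. So at the end,

$$\sum_\ell f(A_\ell)+\varepsilon^2\sum_Bw'_B\lambda_B^2\le\varepsilon^{-5}(f\cdot y+2\varepsilon W'). \tag{11}$$

Call $B$ *bad* if its final lag exceeds $\varepsilon^{-4}$. By (11), the bad balls have total $w'$-weight $O(\varepsilon)\mathrm{LP}$.

Set $K=(1-3\varepsilon)\varepsilon^{-5}$, a positive integer. A ball that is not bad has $n_B\ge\varepsilon^{-5}(z_B-3\varepsilon)$, and therefore

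$$(1-n_B/K)_+\le\frac{1-z_B}{1-3\varepsilon}. \tag{12}$$

In particular, a core that is not bad is hit at least $K$ times.

**Repair.** Let $U_0$ be the set of clients $j$ for which $B(j,12\rho_j)$ is hit fewer than $K$ times. By (10), every facility in the core of such a client is owned by a client with a bad core. Hence $F(U_0)=O(\varepsilon)\mathrm{LP}$.

We now find a set $A^*$ with $f(A^*)\le8F(U_0)$ that hits $B(j,12\rho_j)$ for every $j\in U_0$. If $U_0$ is empty, take $A^*=\emptyset$. Otherwise put $\eta=F(U_0)/|U_0|>0$ and $\Psi(U)=F(U)+\eta|U|$. Start with $U=U_0$ and $A^*=\emptyset$, and repeat the following while $U\neq\emptyset$.

1. For $k\in U$, let $u_k$ be $\eta$ plus the sum of $f_iy_i$ over the facilities with $U$-owner $k$. Thus $\sum_ku_k=\Psi(U)$.
2. Apply Lemma 8 to the cores $B_k$, $k\in U$, with weights $4u_k$ and with $y$ set to zero outside their union. Add the resulting set $A$ to $A^*$.
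3. Remove from $U$ every $j$ with $d(j,A)\le12\rho_j$.

By (10), a round decreases $\Psi$ by at least $\sum_{B_k\text{ hit}}u_k$. Every core has $\mu_B\ge\varepsilon/2$. So (8) shows that this decrease is at least $(f(A)+\varepsilon\Psi(U))/4$.

Two conclusions follow. First, $f(A^*)\le4\Psi(U_0)=8F(U_0)$. Second, after $t$ rounds,

$$|U|\le\Psi(U)/\eta\le2n(1-\varepsilon/4)^t.$$

So there are $O_\varepsilon(\log N)$ rounds, and the sizes of $U$ sum to $O(n/\varepsilon)$.

**The cover.** Append $K$ copies of $A^*$ to the list $A_1,\dots,A_{L_0}$, giving $L=L_0+K$ sets. Every client $j$ now has at least $K$ of these sets within distance $12\rho_j$.

Each client selects its $K$ nearest sets, and in each of them it joins the star of its nearest facility. The nonempty stars arising from one set form one layer. This is a $(K,L)$-cover.

By (11), its opening value satisfies

$$F\le\frac{f\cdot y+2\varepsilon W'}{1-3\varepsilon}+f(A^*).$$

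Let $n_j(r)$ count the sets in the list that hit $B(j,r)$. The mean of the $K$ distances selected by $j$ is $\int_0^{12\rho_j}(1-n_j(r)/K)_+\,dr$. Bounding this integral by its left Riemann sum and using (12),

$$V\le\varepsilon\sum_j\rho_j+\sum_{B\text{ bad}}w_B+\frac1{1-3\varepsilon}\sum_Bw_B(1-z_B).$$

Thus $F+V\le\mathrm{val}(y)/(1-3\varepsilon)+O(\varepsilon)\mathrm{LP}\le(1+O(\varepsilon))\mathrm{LP}$.

**Work and depth.** There are $O_\varepsilon(\log N)$ calls to Lemma 8, involving $O_\varepsilon(n)$ sets in total. They take $O_\varepsilon(N\log N)$ work and $O_\varepsilon(\log^4N)$ depth. The bookkeeping for each call takes $O_\varepsilon(N)$ work and $O_\varepsilon(\log N)$ depth.

For the randomized version, replace each call by independent sampling. Inequality (8) then holds in conditional expectation. So (11), the bounds on the bad weight and on $f(A^*)$, and the geometric decay of $|U|$ all hold in expectation. Each call now has depth $O_\varepsilon(\log N)$. This proves Proposition 6. ∎

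## 6. Proof of Theorem 1

For part 2, build a cover with the randomized version of Proposition 6 and run Round once. By Lemma 5 the expected cost is at most $(\alpha_*+O(\varepsilon))\mathrm{LP}$. Since $K$ and $L$ are polynomial in $1/\varepsilon$, Round takes $O_\varepsilon(N\log N)$ work and $O_\varepsilon(\log^2N)$ depth.

For part 1, build the cover deterministically. The only random choice in Round is a subset of the $L=O(\varepsilon^{-6})$ layers. Run it on all $2^L$ subsets in parallel and return the cheapest output. Its cost is at most the expectation in Lemma 5.

Rescaling $\varepsilon$ by an absolute constant proves both parts. ∎

The deterministic algorithm uses only rational arithmetic and comparisons. For fixed $\varepsilon$ and rational input, all its numbers have polynomial bit length, so it is also an NC algorithm in the Boolean model.
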